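# Perfect Rabi oscillations between n emitters and an n-photon polaron in a non-linear wave guide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talukdar and Blume predicted essentially undamped Rabi oscillations for two suitably separated emitters at the two-photon band edge of a Kerr wave guide. Here the weak-coupling problem is solved for any number $n\ge2$ of emitters at the $n$-photon band edge, without truncating the Hilbert space. Exactly one or two bound states lie below the continuum, and three is shown to be a critical emitter number. For fixed positions and coupling $g\to0$, the best oscillation contrast vanishes as $g^2$ for $n=2$, tends to a constant below one for $n=3$, and tends to one for every $n\ge4$ and every geometry. In the last case the emitters exchange all their excitations with an $n$-photon polaron, at a frequency proportional to $g^{n+1}$ and with an error bounded uniformly in time. Two emitters reach perfect contrast beyond a separation that grows as $\ln(1/g)$. At arbitrary coupling, two distant dressed emitters are shown to oscillate perfectly into a NOON state.

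---

Emitters coupled to a cavity array offer a controlled setting for non-Markovian radiation dynamics. Near a band edge, emitter-photon bound states trap part of the excitation [1,2], and several such states produce persistent beats [3]. A Kerr non-linearity adds bands of mutually bound photons. These bands support correlated two-photon decay [4], directional emission of photon pairs and triples [5], and exchange between emitter pairs [6]. The non-linearity also changes how many photons one emitter can bind [7].

The closest earlier work is that of Talukdar and Blume [8,9]. They found that two emitters bind a photon pair into a polaron, which hybridizes with the doubly excited state and produces Rabi oscillations at sufficiently large separations. Their evidence consists of numerical calculations without the two-photon scattering continuum, an adiabatic elimination, and a variational two-state model. This leaves open whether the full Hamiltonian has the required bound states, how large the contrast can be, and what happens for more emitters.

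This work answers these questions with controlled errors. The polaron mechanism is that of Refs. [8,9]. The new results are its extension to $n$ photons, the change of behavior at $n=3$, the sharp limit on the contrast for $n=2$, and perfect oscillations at arbitrary coupling.

We use the model of Refs. [4,8] on an infinite chain. With $\hbar$ and the lattice spacing set to one, and energies measured from the cavity frequency,

$$
H=\omega\sum_{j=1}^n\sigma_j^+\sigma_j^-+H_b+g(V_++V_-),\qquad V_+=V_-^\dagger=\sum_{j=1}^n a_{x_j}^\dagger\sigma_j^-, \tag{1}
$$

$$
H_b=-J\sum_l\left(a_l^\dagger a_{l+1}+\text{h.c.}\right)+\frac U2\sum_l a_l^\dagger a_l^\dagger a_la_l . \tag{2}
$$

Here $J,g>0$ and $U<0$. The emitter sites may coincide and satisfy $|x_j|\le L$, with $L\ge1$. We work in the $n$-excitation sector, where all operators are bounded, and write $H_0$ for $H$ at $g=0$. The initial state is $|\mathbf e\rangle=|e,\dots,e,\text{vac}\rangle$, and $c(t)=\langle\mathbf e|e^{-iHt}|\mathbf e\rangle$.

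Let $E_m$ be the bottom of the $m$-photon spectrum of $H_b$. Two properties of the bath, proved below, are needed.

- **(B1)** $E_m/m$ decreases strictly with $m$.
- **(B2)** For total wave vectors $|K|\le K_0$, with $K_0$ small, there is a band of $n$-photon bound states $|K\rangle$ with energy $E_n(K)=E_n+TK^2+O(K^4)$ and $T>0$. The normalized relative wave function $\varphi_K$ is analytic in $K$, and $\varphi_0$ is positive. On all orthogonal $n$-photon states, $H_b-E_n$ is bounded below by a positive constant.

We normalize $\langle K|K'\rangle=2\pi\delta(K-K')$ and define the detuning $\delta=n\omega-E_n$. By (B1), $R_0=(H_0-E_n)^{-1}$ at $\delta=0$ is bounded and positive on the sectors with $1,\dots,n-1$ photons. With $|u\rangle=V_+|\mathbf e\rangle$ and $|w_K\rangle=V_-|g,\dots,g,K\rangle$, define

$$
S=\langle u|R_0|u\rangle,\qquad W=\langle w_0|R_0|w_0\rangle,\qquad F=\langle w_0|(R_0V_+)^{n-2}R_0|u\rangle . \tag{3}
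$$

All factors have non-negative elements in the site basis, and $w_0$ is strictly positive in its sector, so $S,W,F>0$. In $S$ and $W$, terms belonging to different emitters are orthogonal. These two constants are therefore exactly independent of the positions.

The dynamics is governed by

$$
B=\frac{g^4W^2}{4T},\qquad \beta=\frac{4TF^2}{W^3}\,g^{2n-6},\qquad \eta=g^2L^2+\frac{g^2L}{F}. \tag{4}
$$

$B$ is the polaron binding energy, $\sqrt{2\beta}\,B$ is the emitter-polaron coupling, and $\eta$ controls the errors. For fixed positions, $\eta=O(g^2)$. In error estimates we set $J=1$.

If $H$ has two bound states $\Psi_\pm$ below $E_n$, with energies $E_+<E_-$ and weights $Z_\pm=|\langle\mathbf e|\Psi_\pm\rangle|^2$, then

$$
\left|c(t)-Z_+e^{-iE_+t}-Z_-e^{-iE_-t}\right|\le1-Z_+-Z_-\quad\text{for all }t. \tag{5}
$$

The undamped beat has frequency $\Omega=E_--E_+$ and peak-to-peak contrast $4Z_+Z_-$. We set $Z_-=0$ if the second state is absent.

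**Result 1.** *Fix $n\ge2$, $J$, $U$, and a sufficiently large constant $\Lambda$, and consider $|\delta|\le\Lambda g^2$. Let $g\to0$. The positions may depend on $g$, provided that $\eta\to0$. There is a resonant detuning $\delta_*=g^2S+O(g^4L)$ such that the following statements hold.*

*(a) The spectrum below $E_n$ consists of one or two simple eigenvalues, each with non-zero weight. There are two if and only if $\delta<\delta_c$, where*

$$
\delta_c=g^2S-g^{2n-2}F^2/W+O(g^4L). \tag{6}
$$

*(b) If $\beta\to0$ and $\delta=\delta_*$, then*

$$
\sup_t\left|\,|c(t)|^2-\cos^2\frac{\Omega t}{2}\right|=O(\beta+\eta),\qquad
\Omega=g^{n+1}F\sqrt{\frac{2W}{T}}\,\big[1+O(\beta+\eta)\big]. \tag{7}
$$

*Up to a global phase and a norm error that vanishes uniformly in $t$, the state is $\cos(\Omega t/2)|\mathbf e\rangle+i\sin(\Omega t/2)|\mathrm{pol}\rangle$. The polaron $|\mathrm{pol}\rangle$ is normalized and contains $n$ photons with probability $1-O(g^2)$.*

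*(c) If $\beta$ and $d=(\delta-\delta_*)/B-1$ have finite limits, with $\beta>0$, then $(E_n-E_\pm)/B\to y_\pm^2$ and $Z_\pm\to Z(y_\pm)$, where*

$$
(y^2+d)(y-1)=\beta,\qquad Z(y)=\left[1+\frac{\beta}{2y(y-1)^2}\right]^{-1}. \tag{8}
$$

*The root $y_+>1$ always exists. The root $y_-\in(0,1)$ exists for $d<-\beta$.*

*(d) For any fixed positions, the best contrast $\mathcal C=\sup_\delta 4Z_+Z_-$ obeys*

$$
\mathcal C=\begin{cases}\dfrac{8W^3}{27TF^2}\,g^2\,[1+o(1)], & n=2,\\[2mm] \mathcal C_3+o(1)\ \text{ with }\ 0<\mathcal C_3<1, & n=3,\\[1mm] 1-O(g^2), & n\ge4.\end{cases} \tag{9}
$$

The role of $n=3$ has a simple interpretation. The polaron extends over about $g^{-2}$ sites and is bound by an energy of order $g^4$. Its coupling to $|\mathbf e\rangle$ is an $n$-photon amplitude of order $g^n$, multiplied by a local wave function of order $g$. For $n\ge4$, this coupling is too weak to push either hybrid state into the continuum.

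For two emitters at separation $x$, all constants are elementary. Write $|U|=4J\sinh\mu$. The two-photon solution [10] has $E_2(K)=-[U^2+16J^2\cos^2(K/2)]^{1/2}$ and $\varphi_0(r)=\sqrt{\tanh\mu}\,e^{-\mu|r|}$. The kernel of $R_0$ is $e^{-\mu|r|}/(2J\sinh\mu)$. Using $\sum_re^{-\mu|r|-\mu|x-r|}=(x+\coth\mu)e^{-\mu x}$ gives

$$
T=\frac{J}{2\cosh\mu},\qquad S=\frac1{J\sinh\mu},\qquad W=\frac{2\cosh^2\mu+1}{J\cosh\mu\sinh^2\mu},
$$

$$
F=\frac{\sqrt{2\tanh\mu}}{J\sinh\mu}\,(x+\coth\mu)\,e^{-\mu x}. \tag{10}
$$

Up to signs, $JF$ and $JW$ are the band-edge values of the effective interactions of Refs. [8,9]. With this identification, $\Omega/2$ in Eq. (7) equals their variational coupling, which is thus asymptotically exact for $\beta\to0$.

The threshold (6) becomes

$$
\delta_c=\frac{g^2}{J\sinh\mu}\left[1-\frac{2(x\sinh\mu+\cosh\mu)^2e^{-2\mu x}}{2\cosh^2\mu+1}\right]+O(g^4L). \tag{11}
$$

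For $U/J=-1$ and $g/J=1/50$, the leading term is $\delta_c/J=0.00102$ at $x=4$ and $0.00115$ at $x=5$. This agrees with Ref. [8], where the second bound state appears near $x=5$ for $\delta/J=0.0011$.

Equations (4) and (10) place the crossover $\beta\sim1$ at

$$
\mu x=\ln(J/g)+\ln\ln(J/g)+O(1).
$$

For $\mu x=\nu\ln(J/g)+O(1)$ with $1<\nu<2$, both $\beta$ and $\eta$ vanish, and two emitters oscillate with perfect contrast.

Weak coupling is not essential if the separation is large enough. Let $|1,1\rangle$ denote the state in which each of two emitters carries its lower one-excitation bound state. Let $|2,0\rangle$ and $|0,2\rangle$ denote the two-excitation ground state of one emitter, with the other emitter empty. These states are truncated at distance $x/4$ from their emitters and normalized. Set $|\mathrm{NOON}\rangle=(|2,0\rangle+|0,2\rangle)/\sqrt2$.

**Result 2.** *Let $n=2$, and fix any $g>0$, $J>0$, and $U<0$. For every sufficiently large $x$, there is an emitter frequency at which these states exist and $H$ has two bound states, split by $\Omega>0$, with the following property. Up to a global phase, $|1,1\rangle$ evolves into*

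$$
\cos(\Omega t/2)\,|1,1\rangle+i\sin(\Omega t/2)\,|\mathrm{NOON}\rangle, \tag{12}
$$

*with a norm error that tends to zero as $x\to\infty$, uniformly in $t$.*

To derive these results, we start with the bath. The argument for (B1) is the moment convexity known from the parabolic Anderson model [11]. Let $\Gamma_m(t)$ be the diagonal element of $e^{-tH_b}$ for $m$ photons on site $0$. All elements of $e^{-tH_b}$ between $m$-photon configurations are positive. Hence $\Gamma_m(t+2)$ dominates a constant multiple of the diagonal element of any given configuration at time $t$, and $-t^{-1}\ln\Gamma_m\to E_m$. The same reasoning shows that $E_m$ is unchanged if the photons are treated as distinguishable.

In a Trotter product with time step $\tau$, insert on every site and time slice the identity

$$
e^{\tau|U|N(N-1)/2}=\mathbb E\,e^{N(\sqrt{\tau|U|}\,\xi-\tau|U|/2)},
$$

where $N$ is the site occupation and $\xi$ is a standard Gaussian variable. The Trotter approximant of $\Gamma_m$ becomes $\mathbb E[X^m]$, where $X\ge0$ is the one-photon return amplitude in a random potential. The Cauchy-Schwarz inequality gives $\Gamma_m^2\le\Gamma_{m-1}\Gamma_{m+1}$. The increments $E_m-E_{m-1}$, with $E_0=0$, are therefore non-increasing. Since $E_2=-\sqrt{U^2+16J^2}<-4J=2E_1$, (B1) follows.

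For (B2), write the wave function as $\Psi=e^{iKl_1}\varphi(l_2-l_1,\dots,l_n-l_1)$. Then $H_b$ acts on $\varphi\in\ell^2(\mathbb Z^{n-1})$ as a bounded analytic family $h(K)$. The lattice Hunziker-van Winter-Zhislin theorem [12] states that the essential spectrum of $h(K)$ is the union of the spectra of its two-cluster Hamiltonians. It thus lies at or above $\min_{0<m<n}(E_m+E_{n-m})$, which exceeds $E_n$ by (B1).

Replacing $\Psi$ by $|\Psi|$ cannot raise the energy, so $E_n$ is an isolated eigenvalue of $h(0)$. By the Perron-Frobenius theorem it is simple, with a positive and symmetric eigenfunction $\phi$. Analytic perturbation theory [13] yields $E_n(K)$, which is even in $K$, and $\varphi_K$. Bose symmetry persists by continuity.

It remains to show that $h(K)\ge E_n+bK^2$ for all $|K|\le\pi$ and some $b>0$. For normalized $\Psi=\phi f$, the energy per unit cell above $E_n$ is

$$
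J\sum_{\mathbf l:\,l_1=0}\ \sum_{i=1}^n\phi(\mathbf l)\,\phi(\mathbf l+\hat\imath)\,\big|f(\mathbf l+\hat\imath)-f(\mathbf l)\big|^2,
$$

where $\hat\imath$ moves photon $i$ by one site. Along an $n$-step path from $(0,\dots,0)$ to $(1,\dots,1)$, the function $f$ acquires the factor $e^{iK}$. The sum is therefore at least a constant times $|e^{iK}-1|^2|\Psi(\mathbf 0)|^2$. This proves the bound if $|\Psi(\mathbf 0)|\ge\phi(\mathbf 0)/2$. Otherwise $|\Psi|$ has a component orthogonal to $\phi$ whose norm is bounded below, and the gap of $h(0)$ proves it. This establishes (B2).

Next, the adiabatic elimination of Refs. [4,8] is replaced by an exact one. Let $P$ project onto the states $|g,\dots,g,K\rangle$ with $|K|\le K_0$, and let $Q=1-P-|\mathbf e\rangle\langle\mathbf e|$. The range of $Q$ contains all intermediate states and all scattering continua. In the $m$-photon sector with $0<m<n$,

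$$
H_0-E_n\ge m\left(\frac{E_m}{m}-\frac{E_n}{n}\right)-|\delta|.
$$

Together with (B2), this gives $Q(H_0-E_n)Q\ge\gamma Q$ for a constant $\gamma>0$.

Put $z=E_n-k^2$. Since $H\ge E_n-O(g)$, it suffices to consider $0<k\le1$. Let $H'$ be the compression of $H$ to the complement of $|\mathbf e\rangle$. Eliminating the $P$ block from $H'-z$ leaves the Schur complement $Q(H-z)Q-g^2\Pi(k)$, where

$$
\Pi(k)=\int_{-K_0}^{K_0}\frac{dK}{2\pi}\frac{|w_K\rangle\langle w_K|}{E_n(K)-z}=\frac{|w_0\rangle\langle w_0|}{2\sqrt T\,k}+\Pi_1(k). \tag{13}
$$

Separating a rank-one singularity in this way follows Simon's treatment of weakly bound states in one dimension [14]. The remainder satisfies

$$
\|\Pi_1\|=O(L),\qquad \|\partial_k\Pi_1\|=O(L^2). \tag{14}
$$

To see this, note that $a_{x_j}|K\rangle$ is $\sqrt n\,e^{iKx_j}$ times $\varphi_K$ translated to $x_j$. Thus $\|\partial_K^rw_K\|=O(L^r)$ for $r=0,1,2$. The even part $M(K)$ of $|w_K\rangle\langle w_K|$ then obeys $\|M(K)-M(0)\|\le C\min(1,L^2K^2)$. Its contribution to $\Pi_1$ is bounded by

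$$
C\int dK\,\frac{\min(1,L^2K^2)}{K^2}=O(L),
$$

and its contribution to $\partial_k\Pi_1$ by

$$
Ck\int dK\,\frac{L^2K^2}{(K^2+k^2)^2}=O(L^2).
$$

In the term proportional to $M(0)$, replace $E_n(K)-z$ by $TK^2+k^2$ and extend the integral to the real line. This gives $1/(2\sqrt Tk)$. The replacement changes the integrand by $O[K^4/(K^2+k^2)^2]$ and its $k$ derivative by $O[kK^4/(K^2+k^2)^3]$. Both integrate to $O(1)$, as do the added tails. This proves Eq. (14).

Because $g^2L\to0$, the operator $R=[Q(H-z)Q-g^2\Pi_1]^{-1}$ is positive and uniformly bounded on the range of $Q$. Define the real functions

$$
s=g^2\langle u|R|u\rangle,\qquad v=g^2\langle w_0|R|w_0\rangle,\qquad \lambda=g^2\langle w_0|R|u\rangle,
$$

and $q=2\sqrt Tk-v$. The Schur complement is a rank-one perturbation of $R^{-1}$. It is invertible exactly when $q\ne0$, and its inverse is $R+g^2R|w_0\rangle\langle w_0|R/q$. The inverse propagator $D(z)=\langle\mathbf e|(z-H)^{-1}|\mathbf e\rangle^{-1}$ is therefore exactly

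$$
D(z)=z-n\omega+g^2\langle u|(H'-z)^{-1}|u\rangle=-k^2-\delta+s+\frac{\lambda^2}{q}. \tag{15}
$$

To estimate these functions, expand $R$ in powers of $gQ(V_++V_-)Q$ around $[Q(H_0-z)Q-g^2\Pi_1]^{-1}$. The latter operator conserves photon number. On the intermediate sectors it equals $R_0+O(\theta)$, with $\theta=g^2L+k^2$, and its $k$ derivative is $O(k+g^2L^2)$. Each factor $V_\pm$ changes the photon number by one. Since $u$ contains one photon and $w_0$ contains $n-1$, the series for $\lambda$ starts with $n-2$ such factors, and all three series proceed in steps of $g^2$. Consequently,

$$
s=g^2[S+O(\theta)],\qquad v=g^2[W+O(\theta)],\qquad \lambda=(-g)^n[F+O(\theta)], \tag{16}
$$

$$
\partial_ks,\ \partial_kv=g^2\,O(k+g^2L^2),\qquad \partial_k\lambda=g^n\,O(k+g^2L^2). \tag{17}
$$

Likewise, $\partial_\delta s$ and $\partial_\delta v$ are $O(g^2)$.

The polaron now follows without a variational ansatz. By Eqs. (16) and (17), $q(k)$ increases strictly from a negative value and has a single zero,

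$$
k_p=\sqrt B\,[1+O(\eta)].
$$

The spectrum of $H'$ below $E_n$ is thus one simple eigenvalue, $E_{\rm pol}=E_n-k_p^2$. Call its normalized eigenvector $|\mathrm{pol}\rangle$. The eigenvalue equation gives

$$
Q|\mathrm{pol}\rangle=-g\,[Q(H-E_{\rm pol})Q]^{-1}V_-P|\mathrm{pol}\rangle=O(g),
$$

so the polaron contains $n$ photons with probability $1-O(g^2)$. The residue of Eq. (15) determines its coupling $G=g\langle\mathrm{pol}|u\rangle$ to the emitters:

$$
G^2=\left.\frac{2k\lambda^2}{\partial_kq}\right|_{k_p}=2\beta B^2\,[1+O(\eta)]. \tag{18}
$$

Since $G\neq0$, $E_{\rm pol}$ is a pole of $D$ and not an eigenvalue of $H$. The spectrum of $H$ below $E_n$ consists of the zeros of $D$, with weights $Z=1/\partial_zD$. The first form in Eq. (15) shows that $\partial_zD\ge1$. There is thus exactly one zero below the pole. There is one above the pole if and only if

$$
D(E_n^-)=-\delta+s(0)-\lambda(0)^2/v(0)>0.
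$$

Because $H$ increases with $\delta$, this condition defines a single threshold, and Eq. (16) gives Eq. (6). This proves (a).

For the remaining statements, set $y=k/k_p$ and $\tilde d=[\delta-s(k_p)]/k_p^2$. The function $\delta-s(k_p)+k_p^2$ has $\delta$ derivative $1+O(g^2)$. Its unique zero defines $\delta_*=g^2S+O(g^4L)$, and $\tilde d+1=(d+1)[1+O(\eta)]$.

For bounded $y$, Eqs. (16) and (17) imply

$$
\frac{s(k)-s(k_p)}{k_p^2}=O(\eta)(y-1),\qquad q=2\sqrt Tk_p(y-1)[1+O(\eta)],\qquad \frac{q\,\partial_k\lambda}{\lambda}=O(\eta).
$$

The equations $D=0$ and $Z^{-1}=\partial_zD$ then read

$$
(y^2+\tilde d)(y-1)+O(\eta)(y-1)^2=\beta\,[1+O(\eta)], \tag{19}
$$

$$
Z^{-1}=1+O(\eta/y)+\frac{\beta\,[1+O(\eta)]}{2y(y-1)^2}. \tag{20}
$$

Their limit is Eq. (8). The function $-y^2-d+\beta/(y-1)$ is strictly decreasing on $(0,1)$ and on $(1,\infty)$, so its zeros are limits of the exact ones. This proves (c).

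At $\delta=\delta_*$ we have $\tilde d=-1$, and Eq. (19) becomes $(y-1)^2[y+1+O(\eta)]=\beta[1+O(\eta)]$. For $\beta\to0$,

$$
y_\pm=1\pm\sqrt{\beta/2}\,[1+O(\eta)]-\frac\beta8+O(\beta^{3/2}),
$$

$$
Z_\pm=\frac{2y_\pm}{3y_\pm+1}+O(\eta)=\frac12\pm\frac18\sqrt{\frac\beta2}+O(\beta+\eta). \tag{21}
$$

Both $1-Z_+-Z_-$ and $(Z_+-Z_-)^2$ are therefore $O(\beta+\eta)$. Together with Eq. (5), this gives the first part of Eq. (7). The second part follows from

$$
\Omega=k_p^2(y_+^2-y_-^2)=2\sqrt{2\beta}\,B\,[1+O(\beta+\eta)].
$$

The exact eigenvectors are $\Psi_\pm=\sqrt{Z_\pm}\,[\,|\mathbf e\rangle+g(E_\pm-H')^{-1}|u\rangle]$. Their overlaps with the polaron are $\sqrt{Z_\pm}\,G/(E_\pm-E_{\rm pol})$. Choose the sign of $|\mathrm{pol}\rangle$ so that $G<0$. By Eqs. (18) and (21), these overlaps tend to $\pm1/\sqrt2$. Hence $\Psi_\pm=(|\mathbf e\rangle\pm|\mathrm{pol}\rangle)/\sqrt2+o(1)$, which completes (b).

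We now turn to (d). For $n\ge4$, both $\beta$ and $\eta$ are $O(g^2)$, and Eq. (21) gives $\mathcal C=1-O(g^2)$.

For $n=3$, $\beta$ is independent of $g$. If $d\to+\infty$, the second state is absent. If $d\to-\infty$, Eq. (19) forces $y_-\to1$, and Eq. (20) gives $Z_-\to0$. For bounded $d$, the contrast converges uniformly to $4Z(y_+)Z(y_-)$, extended by zero for $d\ge-\beta$. Therefore $\mathcal C$ tends to the maximum $\mathcal C_3>0$ of this continuous function.

To see that $\mathcal C_3<1$, let $p(y)=(y^2+d)(y-1)-\beta$. Its third root is $y_3=1-y_+-y_-<0$. At each root, $Z(y)=2y(y-1)/p'(y)$, and these three numbers sum to $2$. Unit contrast would require $Z(y_+)=Z(y_-)=1/2$, and hence $Z(y_3)=1$. Equation (8) excludes this for $\beta>0$.

For $n=2$, $\beta\propto g^{-2}$ diverges. The second state has $0<y_-<1$, where $2y(1-y)^2\le8/27$, with equality at $y=1/3$. Equation (20) gives $Z_-\le8[1+o(1)]/(27\beta)$, so $\mathcal C\le32[1+o(1)]/(27\beta)$.

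This bound is attained at $\delta=g^2(S-3F^2/2W)$. There $\tilde d/\beta\to-3/2$, and Eq. (19) gives $y_-\to1/3$. For the lower state, $q>0$, so Eq. (15) gives $k_+^2\ge s-\delta$. Thus $k_+$ is at least of order $g$. Equations (15)–(17) then give

$$
Z_+^{-1}=1+O(g^2)+O(g^4/k_+^3)=1+O(g).
$$

Inserting $\beta$ from Eq. (4) yields Eq. (9) and completes the proof of Result 1.

For Result 2, first consider a single emitter. Its one-excitation sector has exactly one eigenvalue $\mathcal E_1$ below $-2J$, determined by $\mathcal E_1-\omega=-g^2(\mathcal E_1^2-4J^2)^{-1/2}$ [2]. Let $\mathcal E_2$ be the bottom of its two-excitation spectrum.

We have $\mathcal E_2<E_2$ for every $\omega$. Indeed, cut off the $K=0$ pair state smoothly over a length $\ell$, keeping its amplitude at the emitter fixed. The expectation value of $H-E_2$ in this unnormalized state is $O(1/\ell)$. Adding $-\epsilon w_0$ changes the expectation value by $-2g\epsilon[\|w_0\|^2+o(1)]+O(\epsilon^2)$. The total is negative for small $\epsilon$ and large $\ell$.

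The continuous function $\mathcal E_2-2\mathcal E_1$ is positive as $\omega\to-\infty$, because $\mathcal E_1\le\omega$ and $\mathcal E_2\ge\omega-C$. It is negative as $\omega\to+\infty$, because $\mathcal E_1\to-2J$ and $\mathcal E_2<E_2<-4J$. At each of its zeros,

$$
\mathcal E_2=2\mathcal E_1<\Theta\equiv\min(E_2,\ \mathcal E_1-2J). \tag{22}
$$

To count the states below $\Theta$, we use the standard localization formula [15]. Let $r\le r'$ be the distances of the two excitations from their nearest emitters. Choose a partition of unity $\chi_1^2+\chi_2^2+\chi_3^2=1$, with gradients $O(1/x)$, supported respectively in the regions

1. $r\ge x/20$;
2. $r\le x/10$ and $r'\ge x/5$;
3. $r'\le x/3$.

Then $H=\sum_i\chi_iH\chi_i+O(x^{-2})$. In region 1 no emitter is involved, and the energy is at least $E_2$. In region 2 the excitations do not interact, and only one of them touches an emitter, so the energy is at least $\mathcal E_1-2J$. Region 3 contains finitely many configurations.

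For one emitter, $x$ is an arbitrary large length, and this decomposition shows that the spectrum below $\Theta$ is discrete. After the sign change $\sigma_j^\pm\to-\sigma_j^\pm$, the Perron-Frobenius theorem applies. Thus $\mathcal E_2$ is a simple isolated eigenvalue, analytic in $\omega$, near every zero of $\mathcal E_2-2\mathcal E_1$. The zeros form a compact set and are consequently finite in number. At one of them the sign changes.

Choose a small closed interval $I$ around this zero. Choose also a constant $\Theta'$ that, throughout $I$, lies strictly above $\mathcal E_2$ and $2\mathcal E_1$ and strictly below $\Theta$ and the rest of the single-emitter two-excitation spectrum.

For two emitters, region 3 has three disconnected parts. On two of them, $H$ equals the single-emitter Hamiltonian. On the third, it is a sum of two independent one-excitation Hamiltonians. Each part contributes only one level below $\Theta'$, so

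$$
H\ge\Theta'-O(x^{-2})-(\text{a positive operator of rank at most three}).
$$

Conversely, $|1,1\rangle$, $|2,0\rangle$, and $|0,2\rangle$ are orthonormal approximate eigenvectors with energies $2\mathcal E_1$, $\mathcal E_2$, and $\mathcal E_2$. Their residuals vanish as $x\to\infty$, uniformly on $I$. Exactly three low-lying eigenstates therefore exist, and their span converges to that of these vectors.

Two of the three eigenstates are even under reflection. Their span converges to that of $|1,1\rangle$ and $|\mathrm{NOON}\rangle$. The ground state is simple, even, and continuous in $\omega$. It approaches $|1,1\rangle$ at one end of $I$ and $|\mathrm{NOON}\rangle$ at the other, so it has equal weights on both at some intermediate frequency. There the two even eigenstates are $(|1,1\rangle\pm|\mathrm{NOON}\rangle)/\sqrt2+o(1)$, for a suitable overall sign of $|\mathrm{NOON}\rangle$. Their energies differ because the ground state is simple. This proves Result 2.

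In summary, polaron-induced Rabi oscillations are a property of the full Hamiltonian and occur for every emitter number $n\ge2$. At weak coupling, the single parameter $\beta\propto g^{2n-6}$ fixes their best contrast. Two emitters must be separated by a distance of order $\ln(J/g)$ to reach high contrast. Four or more emitters reach unit contrast in any fixed geometry, even when they share one cavity. After a quarter period, they form an equal superposition of $n$ excited emitters and $n$ localized photons.

The treatment assumes a lossless wave guide and excitation-conserving coupling. Result 1 is asymptotic at fixed $n$ and $U/J$, and its frequency $\Omega\propto g^{n+1}$ demands longer coherence times as $n$ grows. Result 2 holds at any coupling but does not determine the frequency. Extending it to $n$ emitters and including photon loss are natural next steps.

---

[1] S. John and T. Quang, Phys. Rev. A **50**, 1764 (1994).

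[2] G. Calajò, F. Ciccarello, D. Chang, and P. Rabl, Phys. Rev. A **93**, 033833 (2016).

[3] S. Terradas-Briansó, C. A. González-Gutiérrez, I. Huarte, D. Zueco, and L. Martin-Moreno, arXiv:2602.16032.

[4] Z. Wang, T. Jaako, P. Kirton, and P. Rabl, Phys. Rev. Lett. **124**, 213601 (2020).

[5] X. Wang, J.-Q. Li, Z. Wang, A. F. Kockum, L. Du, T. Liu, and F. Nori, arXiv:2404.09829.

[6] X. Wang, J.-Q. Li, T. Liu, A. Miranowicz, and F. Nori, arXiv:2401.02714.

[7] A. P. Misselwitz, J. Luneau, and P. Rabl, arXiv:2603.09523.

[8] J. Talukdar and D. Blume, arXiv:2207.10207.

[9] J. Talukdar and D. Blume, arXiv:2207.10203.

[10] M. Valiente and D. Petrosyan, J. Phys. B **41**, 161002 (2008).

[11] R. A. Carmona and S. A. Molchanov, Mem. Amer. Math. Soc. **108**, no. 518 (1994).

[12] S. Kholmatov and Z. Muminov, arXiv:1408.4280.

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chap. VII.

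[14] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).

[15] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.
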